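\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
\newcommand{\B}{\mathcal B}
\newcommand{\m}{\mathfrak m}

\begin{document}

\title{On limits of nodal surfaces in $\mathbb P^3$ and the geometric genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every surface of degree $n$ in $\mathbb P^3$ whose Newton polytope has $i$ interior lattice points is a limit of surfaces with $\binom{n-1}{3}-i$ nodes. For non--degenerate surfaces this number is $p_a-p_g$, as in Albanese's theorem on plane curves. In particular, a Newton non--degenerate isolated singularity in $\mathbb C^3$ deforms to $p_g$ nodes, which is asymptotically optimal for general coefficients. We also show that every isolated surface singularity in $\mathbb C^3$ has this property after a cyclic base change.
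\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Denote by $V_{n,\delta}\subset|\mathcal O_{\mathbb P^3}(n)|$ the \emph{Severi variety} of complex surfaces of degree $n$ whose singularities are exactly $\delta$ nodes. A component of $V_{n,\delta}$ is \emph{regular}, respectively \emph{very regular}, if the nodes of its general member impose independent conditions on surfaces of degree $n$, respectively $n-1$. For a surface $S$ of degree $n$, let $\delta_S$ be the largest $\delta$ such that $[S]\in\overline{V_{n,\delta}}$. Ciliberto and Galati \cite{CG} posed the following:

\begin{problem}\label{prob:main}
Given $S$, determine the Severi varieties whose closure contains $[S]$, and compute $\delta_S$.
\end{problem}

For an irreducible plane curve the corresponding number is $p_a-p_g$. This was stated by Albanese \cite{Alb} and proved by Arbarello--Cornalba \cite{AC} and Zariski \cite{Za}. For surfaces, \cite{CG} treats ordinary and quasi--ordinary multiple points and double lines. For a general ordinary $m$--fold point it gives $\delta_S\geq\binom{m-1}{2}$, with better results for $m\leq5$. Kloosterman \cite{Kl} raised this to about $m^3/27$, and derived an upper bound of about $23m^3/48$ from the spectrum. Regular components with $n^3/6+O(n^2)$ nodes are known to exist by patchworking \cite{SW,We}, but there the limit surface is not prescribed.

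A node does not change the geometric genus of a surface, so there is no evident reason for $p_a-p_g$ to appear in Problem \ref{prob:main}. We show that it does. Let $S$ be any surface of degree $n$, possibly reducible, non--reduced or singular along curves. Let $\Delta$ be its Newton polytope in any system of coordinates, and $i(\Delta)$ the number of interior lattice points of $\Delta$. Our main result, Theorem \ref{thm:main}, says that $[S]$ lies in the closure of a very regular component of $V_{n,\delta}$ for
$$
\delta=\binom{n-1}{3}-i(\Delta).
$$
If $S$ is irreducible and non--degenerate with respect to $\Delta$, this gives
\begin{equation}\label{eq:alb}
\delta_S\ \geq\ p_a(S)-p_g(S),
\end{equation}
where $p_g(S)$ is the geometric genus of a desingularization.

Corollary \ref{cor:local} is the local version: a non--degenerate isolated singularity deforms to at least $p_g$ nodes. Both statements come with upper bounds having the same leading term. Thus we determine $\delta_S$ asymptotically for the general isolated singularity with any given convenient Newton diagram.

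We do not prove \eqref{eq:alb} for all surfaces. However, Theorem \ref{thm:spin} proves its local version for an \emph{arbitrary} isolated singularity after a cyclic base change.

The method is as follows. If two plane curves $G=0$ and $g=0$ are simply tangent at a point, the surface $G=\lambda g$ has a node there for one value of $\lambda$. This is how the nodes of a monoid arise, and it is the simplest instance of the classical link between contact and nodes (see \cite{Ca}). We deform $S$ so that, near several planes of a pencil, it takes this form, with $G$ and $g$ tangent at many points.

The curves $g$ are constructed in Section \ref{sec:contact}, over a valued field. The points of contact are located by a distance function on a graph. This idea comes from Zharkov's tropical theta characteristics \cite{Zh}, whose lifts are studied in \cite{JL}. The deformation is carried out in Section \ref{sec:pencil} and iterated in Section \ref{sec:main}. Section \ref{sec:spin} is independent of the others and uses spin curves.

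\section{Contact curves}\label{sec:contact}

Let $K=\mathbb C((s^{\mathbb R}))$ be the field of Hahn series. It is complete and algebraically closed. We write $\val$ for its valuation, $|\cdot|=e^{-\val}$, $O$ for its valuation ring and $\m$ for the maximal ideal. The letter $\pi$ denotes a non--zero element of $\m$, whose valuation we may decrease finitely many times.

\subsection{The set--up}\label{ssec:setup}

Let $Q\subset\mathbb R^2$ be a lattice polygon and $\B=Q\cap\mathbb Z^2$. Fix $c\in(K^*)^{\B}$. We assume that the lower convex hull of the points $(\beta,\val c_\beta)$ induces a triangulation $\mathcal T$ of $Q$ having all points of $\B$ as vertices. For $\gamma\in\m^{\B}$ put
$$
G_\gamma(w)=\sum_{\beta\in\B}(1+\gamma_\beta)c_\beta w^\beta,\qquad w=(y,z),
$$
and let $C_\gamma\subset(K^*)^2$ be the curve $G_\gamma=0$.

The image of $C_\gamma$ under $\val$ is a connected trivalent graph $\Gamma\subset\mathbb R^2$, independent of $\gamma$, which we endow with the lattice length. Its vertices, edges and complementary regions are dual to the triangles, sides and vertices of $\mathcal T$. Its unbounded edges, the \emph{legs}, are dual to the sides in $\partial Q$.

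To a Laurent polynomial $g$ supported on $Q$ we attach the form on $C_\gamma$
$$
\eta=\operatorname{Res}\Big(\frac{g}{G_\gamma}\,\frac{dy}{y}\wedge\frac{dz}{z}\Big).
$$
For a function $\epsilon$ on $\B$ and an oriented edge $e$ of $\Gamma$, let $d\epsilon(e)$ be the value of $\epsilon$ on the region to the left of $e$ minus its value on the region to the right.

In suitable monomial coordinates, the initial forms of $G_\gamma$ along $\Gamma$ are $1+v$ and $1+u+v$. Hensel's lemma gives the following standard facts (see \cite{BPR} for the general theory).

\begin{itemize}
\item[(a)] $C_\gamma$ is smooth. Its part over a point $P\in\Gamma$ has a smooth reduction $\overline C_P$, which is $\mathbb P^1$ with one puncture for each direction of $\Gamma$ at $P$. Its part over an open oriented edge $e$ is an annulus with a monomial coordinate $u$, and $\val u$ is the arc length on $e$.

\item[(b)] On this annulus write $\eta=\sum_m\eta_mu^m\,du/u$, and put $r_e=\eta_0$. If $e$ is a leg, oriented outwards, then $\eta_m=0$ for $m<0$.

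\item[(c)] For $\eta\neq0$, let $\nu(P)$ be the real number such that $s^{-\nu(P)}\eta$ has a non--zero reduction on $\overline C_P$. On each closed edge, $\nu=\min_m(\val\eta_m+m\val u)$. The series in (b), rescaled, reduces to the Laurent expansion at the corresponding puncture. So the order of the reduced form at a puncture is the outgoing slope of $\nu$ minus one.

\item[(d)] If $g=\sum\epsilon_\beta(1+\gamma_\beta)c_\beta w^\beta$ with $\epsilon\in O^{\B}$, then $\nu\geq0$. The reduction of $\eta$ itself on $\overline C_P$ has at most simple poles, with residues $d\epsilon$ modulo $\m$. (This fixes the sign of $\operatorname{Res}$.)
\end{itemize}

\begin{lemma}\label{lem:res}
There is a matrix $M(\gamma)$ with entries in $O[[\gamma]]$, congruent to the identity modulo $\pi$, with the following property. If $g$ is as in (d) and $\epsilon=M(\gamma)\hat\epsilon$, then $r_e=d\hat\epsilon(e)$ for all edges $e$.
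\end{lemma}

\begin{proof}
Expand $g/G_\gamma$, by the geometric series, over the region of $\mathbb R^2\setminus\Gamma$ where $c_\beta w^\beta$ dominates, and let $\hat\epsilon_\beta$ be the constant term. The map $\epsilon\mapsto\hat\epsilon$ is given by a matrix over $O[[\gamma]]$ congruent to the identity modulo $\pi$. Let $M(\gamma)$ be its inverse.

Near an edge $e$ and for fixed $u$, the function $G_\gamma$ has one simple zero in the transversal coordinate $v$. The constant terms in $v$ of $g/G_\gamma$ on the two sides of $e$ therefore differ by the residue of $(g/G_\gamma)\,dv/v$ at this zero. Taking constant terms in $u$ gives $r_e=d\hat\epsilon(e)$.
\end{proof}

Now fix a convex function $b$ on $Q$, affine on each triangle of $\mathcal T$ and negative somewhere. Put
$$
R=\{\beta\in\B: b(\beta)\geq0\},\qquad R^\circ=R\setminus\partial Q,
$$
and let $1_R$ be the characteristic function of $R$.

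\begin{lemma}\label{lem:conn}
In the $1$--skeleton of $\mathcal T$:
\begin{itemize}
\item[(i)] the set $\B\setminus R$ spans a non--empty connected subgraph;
\item[(ii)] every point of $R$ is joined to $\partial Q$ by a path with vertices in $R$.
\end{itemize}
\end{lemma}

\begin{proof}
A vertex at which $b$ is not minimal has a neighbour with smaller value, and the locus where $b$ is minimal is a convex subcomplex. This gives (i).

In a connected component of $R$, consider the points where $b$ is largest, and let $\beta$ be an extreme one. Suppose $\beta\notin\partial Q$. Then $\beta$ is a convex combination of all its neighbours, with positive coefficients. No neighbour has a larger value of $b$, so by convexity all have the same value as $\beta$. This contradicts the choice of $\beta$ and proves (ii).
\end{proof}

\subsection{Existence of contact curves}

\begin{proposition}\label{prop:contact}
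There are series $\Theta_\beta\in O[[\gamma]]$ and points $p_i(\gamma)\in C_\gamma$, $1\leq i\leq|R^\circ|$, analytic in $\gamma\in\m^{\B}$, such that the polynomial
$$
g_\gamma=\sum_{\beta\in\B}\big(1_R(\beta)(1+\gamma_\beta)+\pi\Theta_\beta(\gamma)\big)c_\beta w^\beta
$$
has the following properties.
\begin{itemize}
\item[(i)] The restriction of $g_\gamma$ to $C_\gamma$ vanishes to order exactly two at $p_i(\gamma)$. At this point $dg_\gamma=\kappa_i(\gamma)\,dG_\gamma$, with $\kappa_i\in1+\pi O[[\gamma]]$.
\item[(ii)] Divide the vector $(c_\beta p_i(\gamma)^\beta)_{\beta\in\B}$ by an entry of minimal valuation, and let $(m_{i\beta})_\beta$ be its reduction. Then $m_{i\beta}=0$ for $\beta\notin R$, and the square matrix $(m_{i\beta})_{\beta\in R^\circ}$ is invertible.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\Gamma_R$ be the union of the closed edges dual to sides with both ends in $R$. A vertex of $\Gamma$ lying on $\Gamma_R$ has either three edges in $\Gamma_R$ or only one. In the second case we call it a \emph{source}. Since $\Gamma$ is connected and $R\neq\B$, every component of $\Gamma_R$ contains a source.

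Let $\phi:\Gamma_R\to\mathbb R$ be the distance from the set of sources. It has slope $\pm1$ in every direction. At a point $P$ which is not a source, let $k_P\geq1$ be the number of descending directions. We call $P$ a \emph{junction} if $k_P\geq2$. There are finitely many junctions. Some of them may lie inside edges.

For a junction $P$, choose shortest paths $\lambda_1,\dots,\lambda_{k_P}$ from $P$ to the set of sources, one for each descending direction. Any two sources are connected by edges not in $\Gamma_R$. Indeed, the triangles around a vertex in $\B\setminus R$ are connected across the sides through that vertex, and Lemma \ref{lem:conn}(i) applies. Use such edges to close $\lambda_j-\lambda_1$ into a cycle, for $2\leq j\leq k_P$. This cycle is $dW_{P,j}$, where $W_{P,j}:\B\to\mathbb Z$ is its winding number.

For parameters $\rho_{P,j}\in O$, define $g$ and $\eta$ by Lemma \ref{lem:res} with
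\begin{equation}\label{eq:eps}
\hat\epsilon=1_R+\sum_{P,j}\rho_{P,j}\,s^{\phi(P)}W_{P,j}.
\end{equation}
Since $d1_R$ vanishes on $\Gamma_R$ and the paths $\lambda_j$ descend, the edges of $\Gamma_R$ satisfy
\begin{equation}\label{eq:re}
r_e=0\ \text{ if $e$ is a leg},\qquad \val r_e\geq\max_e\phi\ \text{ otherwise}.
\end{equation}

\begin{claim}\label{cl:decay}
For all $\rho$ and $\gamma$ one has $\nu\geq\phi$ on $\Gamma_R$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:decay}]
By (d), $\nu-\phi\geq0$ at the sources. By (b) and \eqref{eq:re}, it does not decrease along the legs. Suppose its minimum is negative, and choose a minimum point $P$ with $\phi(P)$ smallest.

The slope of $\nu$ at $P$ is at least $1$ in the ascending directions. In the descending ones it is an integer greater than $-1$. By (c), the reduction of $s^{-\nu(P)}\eta$ has at most simple poles. Its residues vanish, because $\val r_e\geq\phi(P)>\nu(P)$. So it is a non--zero regular form on $\mathbb P^1$, which is absurd.
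\end{proof}

Take $\gamma=0$, and let $\theta_P$ be the reduction of $s^{-\phi(P)}\eta$ on $\overline C_P$.

\begin{claim}\label{cl:square}
Let $P$ be a junction. The form $\theta_P$ depends only on the reductions of the $\rho_{P',j}$ with $P'=P$ or $\phi(P')<\phi(P)$. Its derivatives with respect to the $\rho_{P,j}$ are a basis of the forms with at most simple poles at the descending punctures and no other pole.

Moreover, there is a complex value $\rho^0$ of $\rho$ for which, at every junction, $\theta_P$ has $k_P-1$ distinct zeros of order two on $\overline C_P$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:square}]
Cut $\Gamma_R$ at its vertices and junctions. On each piece normalize $u$ so that $\val u=\phi$. Claim \ref{cl:decay} says that $\val\eta_m+(m-1)\phi\geq0$ there. Hence $\eta_1\in O$. Only the terms with $m\geq1$ survive in $\theta$ at the lower end of the piece, and only those with $m\leq1$ at the upper end.

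Thus $\theta_P$ is regular at the ascending punctures and has at most double poles at the descending ones. The reduction of $\eta_1$ is both the value of $\theta$ at the lower end of the piece and the leading coefficient of the double pole at the upper end.

We proceed by induction on $\phi(P)$. At a source, (d) shows that $\theta_P$ has two simple poles, with residues $\pm1$, and hence no zero. If $k_P=1$, then $\theta_P$ is determined by its leading coefficient, and has no zero when that coefficient is non--zero.

At a junction, $\theta_P$ is determined by its leading coefficients and its residues. The former are inherited from lower points. The latter are the reductions of the $\rho_{P,j}$ and of $-\sum_j\rho_{P,j}$, since any other junction whose paths use an edge through $P$ has a larger value of $\phi$. This proves the first two assertions.

Assume the leading coefficients at the junction $P$ are non--zero. If $k_P=2$, place the descending punctures at $0,\infty$, and the third puncture, if there is one, at $1$. Choose the residue so that
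$$
\theta_P=(A+B\zeta)^2\,\frac{d\zeta}{\zeta^2}.
$$
Only $A^2$ and $B^2$ are prescribed, so we can choose the signs with $A+B\neq0$. If $k_P=3$, place the punctures at $0,1,\infty$ and choose the residues so that
$$
\theta_P=\big(A(1-\zeta)+B\zeta-D\zeta(1-\zeta)\big)^2\,\frac{d\zeta}{\zeta^2(1-\zeta)^2}.
$$
Again only $A^2,B^2,D^2$ are prescribed. The discriminant of the quadratic is
$$
A^2+B^2+D^2-2AB-2AD-2BD,
$$
and it cannot vanish for all choices of signs, since $AB\neq0$.

In both cases $\theta_P$ has the required zeros and does not vanish at an ascending puncture. So the induction continues.
\end{proof}

Let $\bar p_i$ be all these double zeros. There are as many of them as parameters $\rho_{P,j}$. On the residue disc of $\bar p_i\in\overline C_P$, with coordinate $u_i$, write
$$
s^{-\phi(P)}\eta=H_i(u_i,\rho-\rho^0,\gamma)\,du_i.
$$
By Claim \ref{cl:decay}, the power series $H_i$ is bounded by $1$ on the open unit polydisc, so its coefficients lie in $O$.

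Consider the equations $H_i=\partial H_i/\partial u_i=0$ in the unknowns $u_i$ and $\rho$. Modulo $(\m,\gamma)$ they have the solution $u_i=0$, $\rho=\rho^0$, where $\partial^2H_i/\partial u_i^2\neq0$. By Claim \ref{cl:square}, the matrix $(\partial H_i/\partial\rho_{P,j})$ is block triangular there. Its diagonal blocks are invertible, because a non--zero form on $\mathbb P^1$ with at most $k_P$ poles, all simple, cannot have $k_P-1$ zeros.

Hensel's lemma now gives a solution with $u_i,\rho_{P,j}\in O[[\gamma]]$. This defines $g_\gamma$ and points $p_i(\gamma)$ at which it has a zero of order two on $C_\gamma$. By \eqref{eq:eps} and Lemma \ref{lem:res}, $g_\gamma$ has the stated form.

The dominant monomials at a junction have exponents in $R$. So $m_{i\beta}=0$ for $\beta\notin R$. Also, after division by a dominant monomial, $G_\gamma$ has non--zero differential modulo $\m$ at $p_i(\gamma)$, while $g_\gamma-G_\gamma$ is divisible by $\pi$. This gives $\kappa_i\in1+\pi O[[\gamma]]$.

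Finally, let $\epsilon\in\mathbb C^{\B}$ be supported on $R^\circ$, with $\sum_\beta m_{i\beta}\epsilon_\beta=0$ for all $i$. The reduced forms attached to $\epsilon$ by (d) vanish at the points $\bar p_i$, and $d\epsilon$ vanishes on the legs. Suppose $d\epsilon\neq0$ on some edge of $\Gamma_R$, and let $P$ maximize $\phi$ on the union of such closed edges. The reduced form on $\overline C_P$ is non--zero, has poles only at descending punctures, all simple, and has $k_P-1$ zeros. This is impossible.

So $d\epsilon=0$ on $\Gamma_R$, and $\epsilon=0$ by Lemma \ref{lem:conn}(ii). Hence $(m_{i\beta})_{\beta\in R^\circ}$ has rank $|R^\circ|$, and we keep $|R^\circ|$ of the points for which it is invertible.
\end{proof}

\section{Deformations along a pencil of planes}\label{sec:pencil}

\subsection{Nodes in the torus}

Let $T_n=\{\alpha\in\mathbb R^3_{\geq0}:\alpha_1+\alpha_2+\alpha_3\leq n\}$. For a lattice polytope $\Delta\subset T_n$, let $L_\Delta$ be the space of complex polynomials in $x,y,z$ supported on $\Delta$. Let $\Delta^\circ$ be the set of lattice points in the interior of $\Delta$ in $\mathbb R^3$, and $i(\Delta)=|\Delta^\circ|$.

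\begin{definition}
We denote by $\mathbb I(\Delta,\delta)$ the variety of tuples $(F,o_1,\dots,o_\delta)$ such that $F\in L_\Delta$, the points $o_i\in(\mathbb C^*)^3$ are nodes of $F=0$, and the matrix $(o_i^\alpha)_{\alpha\in\Delta^\circ}$ has rank $\delta$. Other singularities are allowed. We denote by $Z(\Delta,\delta)$ the closure of its image in $L_\Delta$.
\end{definition}

A non--degenerate critical point persists when $F$ is perturbed, and the differential of its critical value is evaluation at that point. Hence $\mathbb I(\Delta,\delta)$ is smooth and is immersed in $L_\Delta$, with tangent space
\begin{equation}\label{eq:tan}
\{F'\in L_\Delta: F'(o_1)=\dots=F'(o_\delta)=0\}.
\end{equation}
By the rank condition, the map which records the coefficients of $F$ on $\partial\Delta$ is a submersion on $\mathbb I(\Delta,\delta)$.

Assume $\dim\Delta=3$, and write exponents as $(j,\beta)$, corresponding to $x^jw^\beta$. Let $Q$ be the projection of $\Delta$ to the $\beta$--plane. The \emph{shadow} of $\Delta$ is the lattice polytope
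$$
\Delta'=\operatorname{conv}\big(\Delta\cup(\{0\}\times Q)\big)\subset T_n.
$$
This section is devoted to the proof of:

\begin{proposition}\label{prop:step}
One has $Z(\Delta,\delta)\subset Z(\Delta',\delta')$, where $\delta'=\delta+i(\Delta')-i(\Delta)$.
\end{proposition}

\subsection{The deformation}\label{ssec:def}

Put $a(\beta)=\min\{j\in\mathbb R:(j,\beta)\in\Delta\}$. This is a convex function on $Q$ whose domains of linearity are lattice polygons. For $\beta\in\B=Q\cap\mathbb Z^2$ let $d_\beta=\lfloor a(\beta)\rfloor$. Then
\begin{equation}\label{eq:new}
(\Delta')^\circ\setminus\Delta^\circ=\{(j,\beta):\beta\in\B\setminus\partial Q,\ 1\leq j\leq d_\beta\}.
\end{equation}

Fix a strictly convex function $q$ on $Q$ with general values on $\B$. Consider the $K$--points $(F,o_1,\dots,o_\delta)$ of $\mathbb I(\Delta,\delta)$ such that the coefficient of $x^{a(\beta)}w^\beta$ in $F$ has valuation $q(\beta)$ whenever $a(\beta)$ is an integer. These are boundary coefficients, and the condition defines a Zariski dense set of values for them. So such points are Zariski dense in $\mathbb I(\Delta,\delta)_K$.

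Fix one of them. It suffices to prove that $F$ is a limit, for the valuation topology, of polynomials coming from $K$--points of $\mathbb I(\Delta',\delta')$. Indeed, $F$ then satisfies the equations of $Z(\Delta',\delta')$.

Let $\tau$ be a large real number, and put
$$
t=s^\tau,\qquad X=x/t,\qquad c_\beta=s^{\tau a(\beta)+q(\beta)}.
$$
For $\tau\gg0$, the function $\tau a+q$ induces a triangulation $\mathcal T$ as in \S\ref{ssec:setup}, and $a$ is affine on its triangles.

For each integer $k$ with $1\leq k\leq\max d_\beta$, let $R_k=\{\beta\in\B:a(\beta)\geq k\}$. If this is all of $\B$, remove from it one vertex of $Q$. In both cases $R_k$ is a set of the kind considered in Section \ref{sec:contact}: take $b=a-k$, respectively an affine function cutting off that vertex. By \eqref{eq:new},
\begin{equation}\label{eq:count}
\sum_k|R_k^\circ|=i(\Delta')-i(\Delta).
\end{equation}

Let $I_\beta=\{k:\beta\in R_k\}$ and
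$$
\Pi_\beta(X)=u_\beta X^{d_\beta-|I_\beta|}\prod_{k\in I_\beta}(X-k).
$$
If $a(\beta)$ is an integer, the unit $u_\beta$ is chosen so that $c_\beta u_\beta X^{d_\beta}w^\beta$ is a term of $F$, and we let $\Pi_\beta^*$ be $\Pi_\beta$ without its leading term. Otherwise we set $u_\beta=1$ and $\Pi^*_\beta=\Pi_\beta$.

Choose $\delta$ monomials with exponents in $\Delta^\circ$ whose evaluation matrix at the $o_i$ is invertible. We look for a polynomial supported on $\Delta'$ of the form
$$
\widetilde F=F+F'+A,\qquad A=\sum_{\beta\in\B}c_\beta\big(\Pi^*_\beta(X)+E_\beta(X)\big)w^\beta.
$$
Here $F'$ is an $O$--linear combination of the chosen monomials, and $E_\beta\in O[X]$ has degree less than $|I_\beta|$. In the variable $X$ we have
$$
\widetilde F=\sum_{\beta\in\B}c_\beta\big(\Pi_\beta+E_\beta+U_\beta\big)(X)\,w^\beta,
$$
where $U_\beta$ collects the terms of $F+F'$ with $j>a(\beta)$.

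We measure polynomials and series by the supremum of their coefficients, using the variable $x$ for $F'$ and $A$, and $X$ for $E$ and $U$. Since $A$ involves only exponents with $j<a(\beta)$, there is an $\varepsilon>0$ such that
\begin{equation}\label{eq:small}
\begin{gathered}
\text{the affine maps $E\mapsto A$ and $F'\mapsto U$ have values}\\
\text{and Lipschitz constants $O(|t|^\varepsilon)$ as $\tau\to\infty$.}
\end{gathered}
\end{equation}

For each $k$ and $\beta$ write
$$
\Pi_\beta(k+\xi)=e_{k\beta}\,\xi^{1_{R_k}(\beta)}\big(1+\gamma^0_{k\beta}(\xi)\big),\qquad e_{k\beta}\in O^*,\quad \gamma^0_{k\beta}\in\xi O[\xi].
$$
Apply Proposition \ref{prop:contact} to the coefficients $e_{k\beta}c_\beta$ and the set $R_k$. Denote the resulting objects by $G^k_\gamma$, $g^k_\gamma$, $\Theta_{k\beta}$, with the same $\pi$ for all $k$.

\begin{lemma}\label{lem:glue}
For $\tau\gg0$ and every $F'$, there are polynomials $E_\beta$ as above and series $\gamma_k(\xi)\in O[[\xi]]^{\B}$, with constant terms in $\m$, such that
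\begin{equation}\label{eq:pencil}
\widetilde F\big|_{X=k+\xi}=G^k_{\gamma_k(\xi)}-(1-\xi)\,g^k_{\gamma_k(\xi)}\qquad\text{for all }k.
\end{equation}
Moreover, $E$ is a $1$--Lipschitz function of $U$.
\end{lemma}

\begin{proof}
Write $\gamma_k=\gamma_k^0+\gamma_k'$. Comparing the coefficients of $w^\beta$ turns \eqref{eq:pencil} into
$$
e_{k\beta}\,\xi^{1_{R_k}(\beta)}\gamma'_{k\beta}-E_\beta(k+\xi)=U_\beta(k+\xi)+\pi e_{k\beta}(1-\xi)\,\Theta_{k\beta}(\gamma^0_k+\gamma'_k).
$$
The left side is an $O$--linear map $\Lambda$ of $(\gamma',E)$ to $\prod_{k,\beta}O[[\xi]]$. It is bijective. Indeed, the constant terms for $k\in I_\beta$ determine $E_\beta$ by Lagrange interpolation, and then each $\gamma'_{k\beta}$ is determined. So $\Lambda$ is an isometry.

By \eqref{eq:small}, there is an $r<1$ bounding $|\pi|$ and the norms of all the $U$. On the closed ball of radius $r$, the right side is defined, has norm at most $r$, and is $|\pi|$--Lipschitz in $\gamma'$. Both assertions follow from the contraction principle.
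\end{proof}

We now choose $F'$ so as to keep the original nodes. By the implicit function theorem, there is a Lipschitz map $\Psi$, defined for small $A$, with values in the span of the chosen monomials and $\Psi(0)=0$, such that $F+\Psi(A)+A$ has a node near each $o_i$. The map $\Psi$ does not depend on $\tau$.

By \eqref{eq:small} and Lemma \ref{lem:glue}, the composition
$$
F'\mapsto U\mapsto E\mapsto A\mapsto\Psi(A)
$$
is a contraction for $\tau\gg0$. Let $F'$ be its fixed point. Then $\widetilde F\to F$ as $\tau\to\infty$, and $\widetilde F=0$ has $\delta$ nodes tending to the $o_i$. We call them the \emph{old nodes}.

\subsection{The new nodes}

\begin{lemma}\label{lem:node}
For each $k$ and each of the $|R_k^\circ|$ points of contact $p_i$ of $G^k$ and $g^k$, there is a $\xi_i\in\m$ such that $\widetilde F=0$ has a node at $X=k+\xi_i$, $w=p_i(\gamma_k(\xi_i))$.
\end{lemma}

\begin{proof}
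The series $1-(1-\xi)\kappa_i(\gamma_k(\xi))$ is congruent to $\xi$ modulo $\pi$, so it has a simple zero $\xi_i\in\m$. Near the point in the statement take coordinates $(\xi,v,u)$, where $v=G^k_{\gamma_k(\xi)}(w)$ and $u$ vanishes along the curve $w=p_i(\gamma_k(\xi))$.

By Proposition \ref{prop:contact}(i), $g^k_{\gamma_k(\xi)}=vB+u^2D$, where $D$ is invertible and $B(\xi,0,0)=\kappa_i(\gamma_k(\xi))$. So \eqref{eq:pencil} reads
$$
\widetilde F=v\big(1-(1-\xi)B\big)-(1-\xi)Du^2.
$$
Since the zero $\xi_i$ is simple, the functions $v$, $1-(1-\xi)B$ and $u$ are local coordinates centred at our point. Hence it is a node.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:step}]
By \eqref{eq:count}, the old and new nodes give a list of $\delta'$ points of the torus. It remains to check the rank condition, which also shows that they are distinct.

For $\beta\in\B\setminus\partial Q$ and $1\leq k\leq d_\beta$, let $\ell_{\beta k}\in\mathbb C[X]$ be the polynomial of degree $d_\beta$ which equals $1$ at $k$ and vanishes at the other integers in $[0,d_\beta]$. By \eqref{eq:new}, the polynomials $c_\beta\ell_{\beta k}(X)w^\beta$ are supported on $(\Delta')^\circ$. As polynomials in $x,y,z$, their coefficients stay bounded when $\tau\to\infty$.

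Evaluate the $\delta$ chosen monomials and these polynomials at the old and the new nodes. Divide the row of each new node by the largest of the numbers $c_\beta w^\beta$ at that node. We obtain a square matrix
$$
\begin{pmatrix}M_1&M_2\\ M_3&M_4\end{pmatrix}.
$$
As $\tau\to\infty$, the block $M_1$ tends to an invertible matrix and $M_2$ stays bounded. The block $M_3$ tends to zero, because the chosen monomials have $j>a(\beta)$.

The block $M_4$ has entries in $O$. Consider its entry at the $i$--th node near $X=k'$ and the column $(\beta,k)$. Up to non--zero factors depending on $(k',i)$ and on $(k',\beta)$, it reduces to $\ell_{\beta k}(k')m_{i\beta}$. If $k'>d_\beta$, then $m_{i\beta}=0$. If $k\neq k'\leq d_\beta$, then $\ell_{\beta k}(k')=0$. So the reduction of $M_4$ is block diagonal, and it is invertible by Proposition \ref{prop:contact}(ii).

Thus $|\det M_4|=1$, and the whole matrix is invertible for $\tau\gg0$.
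\end{proof}

\section{Deformations of surfaces with a given Newton polytope}\label{sec:main}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $S\subset\mathbb P^3$ be any surface of degree $n\geq4$, and let $\Delta\subset T_n$ be the Newton polytope of its affine equation. Then $[S]$ lies in the closure of a very regular component of $V_{n,\delta}$, where
$$
\delta=\binom{n-1}{3}-i(\Delta).
$$
The nodes of the general member of this component even impose independent conditions on surfaces of degree $n-4$.
\end{theorem}

\begin{proof}
We may assume $\dim\Delta=3$. Otherwise, enlarge $\Delta$ to a lattice polygon in $T_n$, and take a lattice pyramid over it of least height in $T_n$. This pyramid has no interior lattice point.

Use homogeneous exponents $(\alpha_0,\dots,\alpha_3)$ with sum $n$. The shadow transfers weight from $\alpha_1$ to $\alpha_0$. The definition of $Z(\Delta,\delta)$ is symmetric in the homogeneous coordinates, so Proposition \ref{prop:step} applies to the transfer from any $\alpha_i$ to any $\alpha_j$.

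After the transfers from $\alpha_1,\alpha_2,\alpha_3$ to $\alpha_0$, the polytope contains $(n,0,0,0)$. After the three opposite transfers it contains all the vertices of $T_n$. Since $i(T_n)=\binom{n-1}{3}$, six applications of Proposition \ref{prop:step} give
$$
L_\Delta=Z(\Delta,0)\subset Z(T_n,\delta).
$$

Let $(F,o_1,\dots,o_\delta)$ be a general point of a component of $\mathbb I(T_n,\delta)$, and $N=\{o_1,\dots,o_\delta\}$. The rank condition says that $h^1(\mathcal I_N(n-4))=0$. Hence $h^1(\mathcal I_N(n-1))=0$, and $\mathcal I_N(n)$ is globally generated by Castelnuovo--Mumford regularity.

Suppose the projective surface $F=0$ had a further singular point $o$. By generality, $o$ could be chosen to vary holomorphically with $F$. Differentiating $F(o)=0$ would show that the tangent space \eqref{eq:tan}, which is $H^0(\mathcal I_N(n))$, vanishes at $o$. This is a contradiction. So each component of $Z(T_n,\delta)$ is the cone over the closure of a component of $V_{n,\delta}$ with the stated properties.
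\end{proof}

Since independent nodes can be smoothed separately, the theorem also holds for all smaller values of $\delta$.

Recall that a polynomial is \emph{non--degenerate} if its truncation to each face of its Newton polytope, including the polytope itself, defines a smooth or empty hypersurface of the torus. The general element of $L_\Delta$ has this property.

\begin{corollary}\label{cor:global}
One has:
\begin{itemize}
\item[(i)] if $S$ is reduced, irreducible and non--degenerate, then $\delta_S\geq p_a(S)-p_g(S)$;
\item[(ii)] if $S$ is general in $L_\Delta$, the largest $\delta$ such that $[S]$ lies in the closure of a regular component of $V_{n,\delta}$ satisfies
$$
i(T_n)-i(\Delta)\ \leq\ \delta\ \leq\ |(T_n\setminus\Delta)\cap\mathbb Z^3|.
$$
If $(n,\Delta)$ is replaced by $(kn,k\Delta)$, both bounds are $k^3\vol(T_n\setminus\Delta)+O(k^2)$.
\end{itemize}
\end{corollary}

\begin{proof}
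The lower bounds are trivial for $n\leq3$. In (i) one has $p_a(S)=\binom{n-1}{3}$, and $p_g(S)=i(\Delta)$ by Khovanskii's formula \cite{Kh}. In (ii), the closure of the component contains $\mathbb P(L_\Delta)$ and has codimension $\delta$, which gives the upper bound.
\end{proof}

\subsection{The case of an isolated singularity}

Let $f\in\mathbb C\{x,y,z\}$ define an isolated singularity. Let $\delta(f)$ be the largest number of nodes of a nodal surface to which it deforms, and $p_g(f)$ its geometric genus. Assume that its Newton polyhedron $\mathcal N\subset\mathbb R^3_{\geq0}$ is \emph{convenient}, i.e., meets the three axes. This can be arranged by adding high powers of the variables. Put
$$
e(\mathcal N)=|\mathbb Z_{>0}^3\setminus\operatorname{int}\mathcal N|,\qquad c(\mathcal N)=|\mathbb Z_{\geq0}^3\setminus\mathcal N|.
$$
If $f$ is non--degenerate on the compact faces of $\mathcal N$, then $p_g(f)=e(\mathcal N)$ by Merle--Teissier \cite{MT}.

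\begin{corollary}\label{cor:local}
One has:
\begin{itemize}
\item[(i)] $\delta(f)\geq e(\mathcal N)$; in particular $\delta(f)\geq p_g(f)$ if $f$ is non--degenerate;
\item[(ii)] if $f$ is a general polynomial of large degree supported on $\mathcal N$, then
$$
e(\mathcal N)\leq\delta(f)\leq c(\mathcal N).
$$
For the polyhedra $k\mathcal N$ this gives $\delta(f)=k^3\vol(\mathbb R^3_{\geq0}\setminus\mathcal N)+O(k^2)$.
\end{itemize}
\end{corollary}

\begin{proof}
For $n\gg0$, the set $\Delta=\mathcal N\cap T_n$ is a lattice polytope with $i(T_n)-i(\Delta)=e(\mathcal N)$. By finite determinacy and Bertini's theorem, we may assume that $f\in L_\Delta$ and that the origin is the only singular point of the corresponding surface $S$. The nodes given by Theorem \ref{thm:main} then tend to the origin. This proves (i).

The Tjurina number of the general $f\in L_\Delta$ is bounded independently of $n$. So for $n\gg0$ the polynomials of degree at most $n$ map onto its Tjurina algebra. Hence $|\mathcal O_{\mathbb P^3}(n)|$ is a versal deformation of the singularity, and $\delta(f)=\delta_S$. By openness of versality, all nodal surfaces near $S$ lie in regular components. Now apply Corollary \ref{cor:global}(ii).
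\end{proof}

\begin{remark}
(a) By (ii), the inequality $\delta(f)\geq p_g(f)$ fails if $p_g(f)$ is multiplied by any constant greater than $1$.

(b) A surface with a point of multiplicity $m$ is a limit of $\binom m3$--nodal surfaces, whatever its tangent cone. A surface with a line of multiplicity $m<n$ is a limit of surfaces with $\sum_{j=2}^m(j-1)(n-1-j)$ nodes. For points of small multiplicity and for double lines, the bounds in \cite{CG,Kl} are larger.
\end{remark}

\section{Deformations after a base change}\label{sec:spin}

In this section there is no hypothesis on the Newton polyhedron. We combine Cornalba's spin curves \cite{Co} with the classical passage from theta characteristics to symmetric determinants, which goes back to Dixon (see \cite{Be,Ca}).

\begin{theorem}\label{thm:spin}
Let $f\in\mathbb C\{x,y,z\}$ define an isolated singularity, with coordinates such that $f(0,y,z)$ is reduced. Put $f_N=f(x^N,y,z)$. There is an $N_0$ such that
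$$
\delta(f_N)\geq p_g(f_N)
$$
for every positive multiple $N$ of $N_0$.
\end{theorem}

Let $S_N$ be the germ $f_N=0$ and $\mathcal O$ its local ring. It has an isolated singularity, hence is normal. Recall that $p_g(f_N)$ is the colength of the \emph{adjoint ideal}, formed by the $h\in\mathcal O$ such that $h\,dx\wedge dy/(\partial f_N/\partial z)$ is regular on a resolution.

\begin{lemma}\label{lem:spin}
For $N$ sufficiently divisible, there is a reflexive $\mathcal O$--module $M$ of rank one, with a perfect symmetric pairing $M\times M\to\mathcal O$ whose values lie in the adjoint ideal.
\end{lemma}

\begin{proof}
The ideal $(f,\partial f/\partial y,\partial f/\partial z)$ has finite colength, so $f$ is finitely determined for contact equivalences preserving $x$. We may therefore take $f$ to be a polynomial, and add to it a general form of large degree in $y,z$. We get a family $\mathcal C\to\mathbb D$ of projective plane curves over a small $x$--disc, whose only singular point on a fibre is the origin. The central fibre $C_0$ is irreducible, of geometric genus at least $2$.

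After a base change the family has a stable model. It maps to the pull--back of $\mathcal C$, contracting to the origin all components of the central fibre except the one over $C_0$.

Insert an exceptional $\mathbb P^1$ at every node of the stable fibre. Put $\mathcal O(1)$ on each exceptional component. On each other component, which is now smooth, put a theta characteristic without sections; every smooth curve has one. This is a spin curve in the sense of \cite{Co}, and its deformation space is a finite branched cover of that of the stable fibre. So, after a further base change, we obtain a nodal model $\mathcal Y\to\mathbb D$, a line bundle $\mathcal L$ extending the chosen one, and a map
$$
\mathcal L^{\otimes2}\longrightarrow\omega_{\mathcal Y/\mathbb D}
$$
which is an isomorphism off the exceptional components. All this is preserved by any further base change. Let $N$ be the total order.

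Let $M$ be the module of sections of $\mathcal L$ on the punctured germ $S_N\setminus\{0\}$. It is reflexive of rank one. Trivializing the dualizing sheaf by $dy/(\partial f_N/\partial z)$ gives a perfect symmetric pairing on $M$.

An element $\sigma\in M$ is a meromorphic section of $\mathcal L$ near the fibre of $\mathcal Y$ over the origin. Let $k\geq0$ be minimal such that $x^k\sigma$ is regular, and suppose $k>0$. Then $x^k\sigma$ vanishes on the component over $C_0$. It vanishes on the other non--exceptional components, where $\mathcal L$ has no sections. On an exceptional component it is a section of $\mathcal O(1)$ with two zeros, so it vanishes there too. The central fibre is reduced, so $x^{k-1}\sigma$ is regular, a contradiction.

Thus all elements of $M$ are regular on $\mathcal Y$, and their products give regular $2$--forms on it. These stay regular on a resolution, since $\mathcal Y$ has only singularities of type $A$.
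\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spin}]
The module $M$ has depth two, so over $\mathbb C\{x,y,z\}$ it is minimally presented by a square matrix $B$, say of size $r$.

We can take $B$ symmetric, by a standard argument (cf.\ \cite{Be,KU}). Lift the isomorphism $M\to M^*=\operatorname{coker}B^t$ to a relation $UB=B^tV$. By the symmetry of the pairing, $U$ and $V^t$ induce the same map. By minimality they are invertible and congruent modulo the maximal ideal. So $(U+V^t)B$ is a symmetric presentation of $M$.

As $M$ has rank one, $\det B$ is $f_N$ times a unit. The adjugate of $B$ defines a perfect pairing on $M$, which agrees with the given one up to a unit, because $\operatorname{End}M=\mathcal O$. By Lemma \ref{lem:spin}, the ideal $I$ of the $(r-1)$--minors of $B$ has colength at least $p_g(f_N)$. This colength is finite, since $M$ is locally free off the origin.

Now add to $B$ a small general constant symmetric matrix $B_0$. The map $B+B_0$ is transversal to the rank strata of the space of symmetric matrices. So the singularities of $\det(B+B_0)=0$ are nodes, located at the points of corank two. The variety of symmetric matrices of corank at least two is Cohen--Macaulay of codimension three, and its ideal is generated by the $(r-1)$--minors \cite{Ku}. Hence the number of nodes equals the colength of $I$.
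\end{proof}

\begin{remark}
This argument cannot dispense with the base change. If $\mathcal O$ is factorial, as for $x^2+y^3+z^7$, then $M$ is free and gives no node. Corollary \ref{cor:local} does cover such examples. It remains open whether $\delta(f)\geq p_g(f)$ for every isolated singularity, and whether \eqref{eq:alb} holds for every irreducible surface in $\mathbb P^3$.
\end{remark}

\end{document}
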